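\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{main}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[equation]{}
\theoremstyle{remark}
\newtheorem{question}[equation]{Question}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ginjdim}{\operatorname{Ginj\,dim}}
\newcommand{\gpdim}{\operatorname{Gproj\,dim}}
\newcommand{\gldim}{\operatorname{gl\,dim}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
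\newcommand{\hh}{\operatorname{H}}
\newcommand{\op}[1]{{#1}^{\mathrm{op}}}
\newcommand{\lra}{\longrightarrow}

\title[Syzygies of the Jacobson radical]{Injective dimensions of the syzygies\\ of the Jacobson radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a semilocal noetherian ring $A$ with Jacobson radical $J$, every $n$-th syzygy of $A/J$ with $n\le \gldim A$ is shown to have injective dimension $\gldim A$. This answers a question of Chen, Iyengar, and Marczinzik. The analogue for Gorenstein injective dimension is proved for semilocal Noether algebras and, in the case of $J$ itself, for semilocal fully bounded noetherian rings.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the injective resolutions of the syzygies of $A_0:=A/J$, where $A$ is a semilocal ring, noetherian on both sides, and $J$ is its Jacobson radical. Semilocal means that the ring $A_0$ is semisimple, and we always assume $J\ne0$. Semiperfect noetherian rings, and hence Artin algebras, are examples. Over a semiperfect ring we write $\Omega^n(A_0)$ for the $n$-th syzygy in the minimal projective resolution of $A_0$.

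It is classical that the injective dimension of $A_0$ is the global dimension of $A$. Chen, Iyengar, and Marczinzik~\cite[Theorem~2.6]{CIM} proved, for semiperfect $A$, that the same is true of $J=\Omega^1(A_0)$; for Artin algebras this had been conjectured in \cite{Marczinzik}. They asked whether it is true of every nonzero $\Omega^n(A_0)$; see \cite[Question~2.11]{CIM}. Dimension shifting does not decide this, since the projective modules in the resolution need not have finite injective dimension. We answer the question in full, and without assuming that projective covers exist.

\begin{main}[see~\ref{thm:injdim}]
Let $A$ be a semilocal noetherian ring and $N$ an $n$-th syzygy of $A_0$, where $0\le n\le\gldim A$. Then
\[
\injdim_AN=\gldim A\,.
\]
In particular, when $A$ is semiperfect this holds for each nonzero $\Omega^n(A_0)$.
\end{main}

For commutative local rings this is due to Ghosh, Gupta, and Puthenpurakal \cite[Theorem~3.7]{GGP}. The other cases with $n\ge2$ that we know of are in \cite[2.12 and 4.9]{CIM}: the case $n=\gldim A$, Iwanaga-Gorenstein rings of infinite global dimension, rings of finitistic injective dimension at most one, and minimal Auslander-Gorenstein algebras.

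The theorem comes from a result on individual modules: for a finitely generated module $M$ and any one integer $i\ge n$,
\[
\ext^i_A(M,N)=0\iff \pdim_AM<i\,;
\]
see Theorem~\ref{thm:test}. For $N=J$ over a semiperfect ring this is \cite[Proposition~2.3]{CIM}. Over commutative local rings it is covered by work of Zargar, Celikbas, Gheibi, and Sadeghi~\cite{ZCGS} on rigid test modules. Our proof uses the transpose to move the problem to right modules. The idea of combining the transpose with rigidity of Tor is borrowed from commutative algebra; see \cite{Jothilingam, ZCGS}. The bound $i\ge n$ is optimal, and the use of right modules is unavoidable: for each $n\ge2$ the theorem fails for a semiperfect ring that is only left noetherian; see \ref{ch:range} and \ref{ch:one-sided}.

It is also asked in \cite[(2.9) and (2.10)]{CIM} whether the Gorenstein injective dimension of $J$ equals $\injdim_AA$, and whether it is the same on the left and on the right. The first equality is proved there for commutative rings, and for Artin algebras both are deduced from the Gorenstein symmetry conjecture. The next result needs no such hypothesis. Set
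\[
g(A):=\max\{\injdim_AA,\ \injdim_{\op A}A\}\,.
\]

\begin{main}[see~\ref{thm:bounds}, \ref{thm:noether}, and \ref{thm:fbn}]
Let $A$ be a semilocal noetherian ring.
\begin{enumerate}[\quad\rm(1)]
\item One has $\injdim_AA\le\ginjdim_AJ\le g(A)$.
\item If $A$ is a Noether algebra, then $\ginjdim_AN=g(A)$ for each $n$-th syzygy $N$ of $A_0$ with $0\le n\le g(A)$.
\item If $A$ is fully bounded, then $\ginjdim_AJ=g(A)=\ginjdim_{\op A}J$.
\end{enumerate}
\end{main}

Part (3) settles the symmetry question for all artinian rings and all semilocal noetherian rings with a polynomial identity. We have not been able to decide whether boundedness is needed there; see Question~\ref{qu:open}.

\section{Semilocal noetherian rings}
Modules are left modules, right modules are viewed as modules over $\op A$, and noetherian means noetherian on both sides. The homological dimensions of the zero module are taken to be $-1$. An \emph{$n$-th syzygy} of a finitely generated module $M$ is any module $N$ that fits in an exact sequence
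\[
0\lra N\lra P_{n-1}\lra\cdots\lra P_0\lra M\lra0
\]
with each $P_j$ finitely generated and projective; for $n=0$ this means $N\cong M$.

The first lemma collects some standard consequences of Nakayama's lemma; compare \cite[Lemma~2.2]{CIM}. We give a proof that avoids projective covers.

\begin{lemma}
\label{lem:proj}
Let $A$ be a semilocal left noetherian ring and $M$ a finitely generated $A$-module. If one of the groups
\[
\ext^1_A(M,A_0)\,,\qquad \tor_1^A(A_0,M)\,,\qquad \ext^1_A(M,J)
\]
is zero, then $M$ is projective.
\end{lemma}

\begin{proof}
Let $L$ be a finitely generated module. Then $L/JL$ is a direct summand of some $A_0^r$. Moreover, an endomorphism of $L$ that induces the identity on $L/JL$ is surjective, by Nakayama's lemma, and hence bijective, as $L$ is noetherian.

Write $M=P/L$ with $P$ finitely generated and projective. If $\ext^1_A(M,A_0)=0$, the projection $L\to L/JL$ extends to $P$. It also extends if $\tor^A_1(A_0,M)=0$, for then $L/JL\to P/JP$ is an injective map of semisimple modules, and so splits. In either case, lift the extension to a map $P\to L$. Its restriction to $L$ is bijective, so $L$ is a direct summand of $P$ and $M$ is projective.

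If $\ext^1_A(M,J)=0$, each map $M\to A_0$ lifts to $A$, so the projection $M\to M/JM$ factors through some $A^r$. Lifting $A^r\to M/JM$ to $M$ gives an automorphism of $M$ that factors through $A^r$. Thus $M$ is projective.
\end{proof}

\begin{chunk}
\label{ch:rigid}
Let $A$ be semilocal and noetherian, $X$ a finitely generated right module, and $n\ge1$. Lemma~\ref{lem:proj}, applied over $\op A$ to an $(n-1)$-th syzygy of $X$, gives
\[
\tor_n^A(X,A_0)=0\implies\pdim_{\op A}X<n\,.
\]
In particular $\pdim_AA_0=\gldim\op A=\gldim A$.
\end{chunk}

\begin{chunk}
\label{ch:transpose}
Set $(-)^*:=\Hom_A(-,A)$. Given a presentation $Q_1\to Q_0\to L\to0$ by finitely generated projectives, the \emph{transpose} $\Tr L$ is the cokernel of $Q_0^*\to Q_1^*$; it is a finitely generated right module. Write $\sHom_A(L,Y)$ for $\Hom_A(L,Y)$ modulo the maps that factor through a projective. For each module $Y$ there is an isomorphism, going back to Auslander and Bridger~\cite{ABr},
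\[
\tor_1^A(\Tr L,Y)\cong\sHom_A(L,Y)\,.
\]
Indeed, the kernel of $Q_0^*\to Q_1^*$ is $L^*$, so the group on the left is the homology of
\[
L^*\otimes_AY\lra Q_0^*\otimes_AY\lra Q_1^*\otimes_AY\,.
\]
The kernel of the second map is $\Hom_A(L,Y)$, and the image of the first consists of the maps that factor through a free module.
\end{chunk}

\begin{theorem}
\label{thm:test}
Let $A$ be a semilocal noetherian ring, $N$ an $n$-th syzygy of $A_0$, and $M$ a finitely generated $A$-module. For each integer $i\ge n$ the conditions below are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $\pdim_AM<i$;
\item $\ext_A^i(M,N)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (2)$\Rightarrow$(1) needs proof. When $n=0$ it follows from Nakayama's lemma if $i=0$, and from Lemma~\ref{lem:proj}, applied to an $(i-1)$-th syzygy of $M$, if $i\ge1$.

Assume $n\ge1$. There is an exact sequence
\[
0\lra N\lra P\lra N'\lra0
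\]
with $P$ projective and $N'$ an $(n-1)$-th syzygy of $A_0$. As $i\ge n$, we may choose an $(i-n)$-th syzygy $M'$ of $M$. Let $L$ be an $(n-1)$-th syzygy of $M'$. Then $L$ is an $(i-1)$-th syzygy of $M$, so
\[
\ext^1_A(L,N)\cong\ext^i_A(M,N)=0\,.
\]
Thus every map $L\to N'$ factors through $P$. Dimension shifting and \ref{ch:transpose} yield
\[
\tor_n^A(\Tr L,A_0)\cong\tor_1^A(\Tr L,N')\cong\sHom_A(L,N')=0\,.
\]
By \ref{ch:rigid} the right module $\Tr L$ has projective dimension less than $n$. Now repeat the computation with $M'$ in place of $A_0$:
\[
0=\tor_n^A(\Tr L,M')\cong\tor_1^A(\Tr L,L)\cong\sHom_A(L,L)\,.
\]
Hence the identity of $L$ factors through a projective module. So $L$ is projective and $\pdim_AM\le i-1$.
\end{proof}

\subsection*{Injective dimension}
Here is the answer to \cite[Question~2.11]{CIM}.

\begin{theorem}
\label{thm:injdim}
Let $A$ be a semilocal noetherian ring and $N$ an $n$-th syzygy of $A_0$, where $0\le n\le\gldim A$. Then
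\[
\injdim_AN=\gldim A\,.
\]
In particular, if $A$ is semiperfect and $\Omega^n(A_0)\ne0$, then $\injdim_A\Omega^n(A_0)=\gldim A$.
\end{theorem}

\begin{proof}
Since $\pdim_AA_0=\gldim A$, Theorem~\ref{thm:test} gives $\ext^i_A(A_0,N)\ne0$ for each integer $i$ with $n\le i\le\gldim A$. Hence $\injdim_AN\ge\gldim A$, and the opposite inequality holds for any module. When $A$ is semiperfect, $\Omega^n(A_0)$ is nonzero exactly when $n\le\pdim_AA_0$.
\end{proof}

One can also say which simple modules occur in the resolution of $N$.

\begin{corollary}
Let $A$ be a semilocal noetherian ring and $I$ the minimal injective resolution of an $n$-th syzygy $N$ of $A_0$. For $i\ge n$, a simple module $S$ embeds in $I^i$ if and only if $i\le\pdim_AS$.
\end{corollary}

\begin{proof}
Minimality gives $\Hom_A(S,I^i)\cong\ext^i_A(S,N)$, so Theorem~\ref{thm:test} applies.
\end{proof}

The next two remarks concern the sharpness of the hypotheses.

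\begin{chunk}
\label{ch:range}
Let $A$ be a commutative regular local ring of dimension $n\ge1$. Then $\Omega^n(A_0)\cong A$, so $\ext^i_A(A_0,\Omega^n(A_0))=0$ for every $i<n$, although $\pdim_AA_0=n$. Also $\Omega^{n+1}(A_0)=0$. Thus neither the range of $i$ in Theorem~\ref{thm:test} nor that of $n$ in Theorem~\ref{thm:injdim} can be enlarged.
\end{chunk}

\begin{chunk}
\label{ch:one-sided}
When $A$ is semilocal and only left noetherian, Lemma~\ref{lem:proj} still shows that $\injdim_AA_0$ and $\injdim_AJ$ equal the left global dimension of $A$. This does not extend to $\Omega^n(A_0)$ for any $n\ge2$. The example uses a twisted ring of the kind considered by Jategaonkar~\cite{Jategaonkar69} and Fields~\cite{Fields}.

Set $k:=\mathbb Q(t_1,t_2,\dots)$ and $R:=k[t]_{(t)}$. The isomorphism of fields $k(t)\to k$ with $t\mapsto t_1$ and $t_j\mapsto t_{j+1}$ restricts to a ring homomorphism $\varphi\colon R\to k\subset R$. Let $B:=R\oplus Rx$ be the ring with $x^2=0$ and $xr=\varphi(r)x$ for $r\in R$. It is left noetherian and local, with radical $Rt\oplus Rx$. For $r,s\in R$ one has
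\[
(r+sx)t=rt+st_1x\qquad\text{and}\qquad(r+sx)x=rx\,.
\]
As $t_1$ is a unit, right multiplication by $t$ maps $B$ isomorphically onto its radical, so $\Omega^2(B_0)=0$. Right multiplication by $x$ has kernel and image $Rx$, so the minimal free resolution of $B/Rx$ is infinite.

Fix $n\ge2$ and set $A:=B\times C$, where $C:=k[[y_1,\dots,y_n]]$. This ring is semiperfect, left noetherian, and of infinite left global dimension. However $\Omega^n(A_0)\cong C$ is nonzero and has injective dimension $n$.
\end{chunk}

\subsection*{Gorenstein injective dimension}
We follow \cite{Holm} for the Gorenstein injective and Gorenstein projective dimensions. A noetherian ring $A$ is \emph{Iwanaga-Gorenstein} when $g(A)$ is finite. Its two self-injective dimensions then coincide \cite[Lemma~A]{Zaks}.

\begin{chunk}
\label{ch:facts}
Let $A$ be a noetherian ring and $m\ge0$ an integer. We use the following facts.
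\begin{enumerate}[\quad\rm(1)]
\item The class of modules of Gorenstein injective dimension at most $m$ is closed under extensions and direct summands, and likewise for Gorenstein projective dimension. If two terms of a short exact sequence have finite Gorenstein injective dimension, so does the third. See \cite[\S2]{Holm}.
\item If $\ginjdim_AY\le m$, then $\ext^i_A(L,Y)=0$ for $i>m$ whenever $L$ has finite injective dimension or finite projective dimension. The first case is in \cite[Theorem~2.22]{Holm}. By the same result an $m$-th cosyzygy of $Y$ is Gorenstein injective, hence a cosyzygy of arbitrarily high order, and this gives the second case.
\item One has $\ginjdim_AA=\injdim_AA$; see \cite[Theorem~2.1]{Holm2}.
\item Every $A$-module has Gorenstein injective and Gorenstein projective dimension at most $g(A)$; see \cite[Theorem~12.3.1]{EJ}.
\item If $M$ is finitely generated and $\gpdim_AM\le m$, then $\ext^i_A(M,A)=0$ for $i>m$, and $M$ embeds in a finitely generated module of projective dimension at most $m$; see \cite[Theorem~2.20]{Holm} and \cite[Lemma~2.17]{CFH}.
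\end{enumerate}
\end{chunk}

\begin{chunk}
\label{ch:duality}
Let $A$ be semilocal and noetherian. Set $(-)^+:=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$, and let $E$ be the injective hull of the left module $A_0$; it is an injective cogenerator. For $M$ a finitely generated left module, $X$ a finitely generated right module, and $Y$ any left module, \cite[VI.5.3]{CE} gives isomorphisms
\begin{align*}
\tor_i^A(Y^+,M)&\cong\ext^i_A(M,Y)^+\,,\\
\tor_i^A(X,E)&\cong\Hom_A(\ext^i_{\op A}(X,A),E)\,.
\end{align*}
\end{chunk}

\begin{proposition}
\label{prp:gorenstein}
Let $A$ be a semilocal Iwanaga-Gorenstein ring. If $N=J$, or if $N$ is an $n$-th syzygy of $A_0$ with $n\le g(A)$, then $\ginjdim_AN=g(A)$.
\end{proposition}

\begin{proof}
Set $d:=g(A)=\injdim_AA$. By \ref{ch:facts}(4) it suffices to prove $\ginjdim_AN\ge d$. This is clear if $N=J$ and $d=0$, so we may assume $N$ is an $n$-th syzygy with $n\le d$.

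Choose a finitely generated module $M$ with $\ext^d_A(M,A)\ne0$. By \ref{ch:facts}(4) and (5) it embeds in a finitely generated module $L$ with $\pdim_AL\le d$. The map $\ext^d_A(L,A)\to\ext^d_A(M,A)$ is surjective, so $\pdim_AL=d$. Theorem~\ref{thm:test} yields $\ext^d_A(L,N)\ne0$, and \ref{ch:facts}(2) completes the proof.
\end{proof}

\begin{theorem}
\label{thm:bounds}
Each semilocal noetherian ring $A$ satisfies
\[
\injdim_AA\le\ginjdim_AJ\le g(A)\,.
\]
Hence $\max\{\ginjdim_AJ,\ \ginjdim_{\op A}J\}=g(A)$.
\end{theorem}

\begin{proof}
In view of \ref{ch:facts}(4), it suffices to prove the first inequality.

We claim that a simple module $S$ with $\Hom_A(J,S)=0$ is injective. Indeed, $\ext^1_A(A_0,S)=0$, so $\tor_1^A(S^+,A_0)=0$ by \ref{ch:duality}. The right module $S^+$ is annihilated by $J$, so it is a direct sum of simple modules, and these are projective by \ref{ch:rigid}. Using \ref{ch:duality} again one gets $\ext^1_A(M,S)=0$ for all finitely generated $M$, and Baer's criterion justifies the claim.

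Thus each simple module is injective or a quotient of $J$. There is therefore a surjection $J^r\oplus T\to A_0$ with $T$ injective. Its pullback $W$ along $A\to A_0$ fits in an exact sequence
\[
0\lra J\lra W\lra J^r\oplus T\lra0\,.
\]
The other projection $W\to A$ is also surjective, so $A$ is a direct summand of $W$. Now \ref{ch:facts}(3) and (1) give
\[
\injdim_AA=\ginjdim_AA\le\ginjdim_AW\le\ginjdim_AJ\,.\qedhere
\]
\end{proof}

\section{Semilocal Noether algebras}
In this section $A$ is a semilocal \emph{Noether algebra}: a semilocal ring that is finitely generated as a module over a central noetherian subring $R$. Set $\mathfrak m:=R\cap J$. The center of $A_0$ is a finite product of fields and a finite extension of $R/\mathfrak m$, so $R/\mathfrak m$ and $A/\mathfrak mA$ are artinian.

Let $K$ be the Koszul complex over $R$ on generators $x_1,\dots,x_c$ of $\mathfrak m$. It lies in homological degrees $0,\dots,c$, and $K^\vee:=\Hom_R(K,R)$ is isomorphic to $\Sigma^{-c}K$. As in the proof of \cite[Proposition~3.6]{CIM}, it serves to turn injective modules into complexes with finitely generated homology.

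\begin{lemma}
\label{lem:koszul}
Let $Y$ be a complex of left, or of right, $A$-modules with each $\hh_i(Y)$ finitely generated, and $I$ an injective $A$-module with finitely generated socle.
\begin{enumerate}[\quad\rm(1)]
\item If $\hh_i(K\otimes_RY)=0$ for some $i$, then $\hh_i(Y)=0$.
\item The homology of $K\otimes_RI$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) When $c=1$ the homology modules of $K\otimes_RY$ are finitely generated and $\hh_i(Y)/x_1\hh_i(Y)$ embeds in $\hh_i(K\otimes_RY)$. As $x_1\in J$, Nakayama's lemma applies. The general case follows by induction on $c$.

(2) Up to a shift, $K\otimes_RI$ is isomorphic to $\Hom_A(K\otimes_RA,I)$. Its homology modules are thus the $R$-modules $\Hom_A(\hh_j(K\otimes_RA),I)$. Each $\hh_j(K\otimes_RA)$ is finitely generated over $A/\mathfrak mA$, and so has finite length. It remains to note that $\Hom_A(S,I)$ is finitely generated over $R$ for each simple module $S$.
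\end{proof}

\begin{lemma}
\label{lem:uniform}
Let $N$ be an $n$-th syzygy of $A_0$, and $m\ge n$ an integer such that $\ginjdim_AN\le m$. Let $Z$ be an $A$-module such that $K\otimes_RZ$ has finitely generated homology and $\ext^i_A(Z,N)=0$ for $i\gg0$. Then $K\otimes_RZ$ is quasi-isomorphic to a complex of projective modules lying in degrees $0,\dots,c+m$.
\end{lemma}

\begin{proof}
Choose a quasi-isomorphism $F\to K\otimes_RZ$, where $F$ is a complex of finitely generated projectives with $F_j=0$ for $j<0$. Let $M$ be the cokernel of $F_{c+1}\to F_c$. As $\hh_j(F)=0$ for $j>c$, the part of $F$ in degrees at least $c$ resolves $M$, so
\[
\ext^i_A(M,N)\cong\ext_A^{i+c}(K\otimes_RZ,N)\quad\text{for $i\ge1$.}
\]
These groups vanish for $i\gg0$, because $K\otimes_RZ$ is a bounded complex of finite direct sums of copies of $Z$. By Theorem~\ref{thm:test}, $\pdim_AM$ is finite. Then $\ext_A^{m+1}(M,N)=0$ by \ref{ch:facts}(2), and a second application of Theorem~\ref{thm:test} gives $\pdim_AM\le m$. So the cokernel of $F_{c+m+1}\to F_{c+m}$ is projective, and we can truncate $F$ there.
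\end{proof}

What matters in the lemma is that the bound $c+m$ does not depend on $Z$. The result below contains \cite[Proposition~3.6]{CIM}, which is the case where $A$ is commutative and $N=J$; for commutative local rings see also \cite{ZCGS}.

\begin{theorem}
\label{thm:noether}
Let $A$ be a semilocal Noether algebra and $N$ an $n$-th syzygy of $A_0$, for some $n\ge0$. Then $\ginjdim_AN$ is finite if and only if $A$ is Iwanaga-Gorenstein. Moreover
\[
\ginjdim_AN=g(A)\quad\text{whenever $n\le g(A)$.}
\]
\end{theorem}

\begin{proof}
Suppose $\ginjdim_AN\le m$ for some integer $m\ge n$. By \ref{ch:facts}(4) and Proposition~\ref{prp:gorenstein}, all that has to be shown is that $g(A)$ is finite.

The hypotheses on $Z$ in Lemma~\ref{lem:uniform} hold for $A$. They hold for each injective module with finitely generated socle, by Lemma~\ref{lem:koszul}(2) and \ref{ch:facts}(2). They also pass from the first two terms of a short exact sequence to the third.

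We first bound $\injdim_AA$. Set $j:=c+m+1$ and consider the exact sequence
\[
0\lra A\lra I^0\lra\cdots\lra I^{j-1}\lra Z\lra0
\]
given by the minimal injective resolution of $A$. The socle of $I^i$ is $\ext^i_A(A_0,A)$, which is finitely generated over $R$. Hence Lemma~\ref{lem:uniform} applies to $Z$. With $U$ the complex $I^0\to\cdots\to I^{j-1}$, there is an exact triangle
\[
\Sigma^{-j}(K\otimes_RZ)\lra K\otimes_RA\lra K\otimes_RU\lra
\]
in the derived category of $A$. The first term is isomorphic to a bounded complex of projectives in negative homological degrees, whereas the second lies in nonnegative degrees. So the first morphism is zero, and $K\otimes_RA$ is a direct summand of $K\otimes_RU$ in the derived category. The latter is a bounded complex of injectives in cohomological degrees less than $j$. Therefore, if $P$ is a resolution of a finitely generated module $M$ by finitely generated projectives, then
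\[
\hh^i(K\otimes_RP^*)\cong\ext^i_A(M,K\otimes_RA)=0\quad\text{for $i\ge j$.}
\]
Lemma~\ref{lem:koszul}(1) yields $\ext^i_A(M,A)=0$ for $i\ge j$. Thus $\injdim_AA<j$.

For the other side, apply Lemma~\ref{lem:uniform} to the injective hull $E$ of $A_0$. Let $Q$ be a resolution of a finitely generated right module $X$ by finitely generated projectives, and set $Q^*:=\Hom_{\op A}(Q,A)$. The complex
\[
Q\otimes_A(K\otimes_RE)\cong\Hom_A(K^\vee\otimes_RQ^*,E)
\]
then has no homology in degrees above $c+m$. As $E$ is an injective cogenerator and $K^\vee\cong\Sigma^{-c}K$, this means $\hh^i(K\otimes_RQ^*)=0$ for $i>m$. By Lemma~\ref{lem:koszul}(1) one gets $\ext^i_{\op A}(X,A)=0$ for $i>m$. Thus $\injdim_{\op A}A\le m$.
\end{proof}

\begin{chunk}
The restriction $n\le g(A)$ cannot be replaced by $\Omega^n(A_0)\ne0$. For a field $k$ and $A:=k[x]/(x^2)\times k[[y]]$ one has $g(A)=1$, while $\Omega^2(A_0)$ is the simple module over the first factor, which is Gorenstein injective.
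\end{chunk}

\section{Fully bounded rings}
A noetherian ring is \emph{fully bounded} if in each of its prime factor rings every essential left ideal, and every essential right ideal, contains a nonzero two-sided ideal. Artinian rings, Noether algebras, and more generally noetherian rings with a polynomial identity are fully bounded. We refer to \cite{GW, MR} for these facts and for Goldie's theorems.

\begin{chunk}
\label{ch:AR}
Let $A$ be a semilocal fully bounded noetherian ring. By a theorem of Jategaonkar~\cite{Jategaonkar74}, see also \cite[Chapter~9]{GW}, a finitely generated left or right $A$-module with essential socle has finite length. We need two consequences.
\begin{enumerate}[\quad\rm(1)]
\item In the minimal injective resolution of a module of finite length, each element is annihilated by a power of $J$.
\item If $V\subseteq C$ are finitely generated right modules, then $V\cap CJ^t\subseteq VJ$ for some $t$.
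\end{enumerate}
For (1), a module whose elements are annihilated by powers of $J$ has essential socle, so the finitely generated submodules of its injective hull have finite length; now pass to the cokernel and iterate. For (2), choose a submodule $C'\subseteq C$ maximal subject to $C'\cap V=VJ$. Then $V/VJ$ is essential in $C/C'$, so $C/C'$ has finite length and $CJ^t\subseteq C'$ for some $t$.
\end{chunk}

For Noether algebras the next result is \cite[Lemma~B.3.1]{Buchweitz}. The proof below adapts the familiar induction on prime ideals, with \ref{ch:AR} making up for the lack of central elements.

\begin{proposition}
\label{prp:bass}
Let $A$ be a semilocal fully bounded noetherian ring and $d\ge0$ an integer. If $\ext^i_A(A_0,A)=0$ for all $i>d$, then $\injdim_AA\le d$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the class of finitely generated modules $M$ with $\ext^i_A(M,A)=0$ for all $i>d$. It is closed under extensions and direct summands. Suppose some finitely generated module $M$ is not in $\mathcal C$, and choose one whose annihilator $\mathfrak p$ is maximal.

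The ideal $\mathfrak p$ is prime: if $\mathfrak a\mathfrak b\subseteq\mathfrak p$ for ideals $\mathfrak a$ and $\mathfrak b$ properly containing $\mathfrak p$, then $\mathfrak bM$ and $M/\mathfrak bM$ are in $\mathcal C$, and hence so is $M$. Also $J\not\subseteq\mathfrak p$, since $A_0$ is in $\mathcal C$. Set $B:=A/\mathfrak p$. By boundedness, a finitely generated torsion $B$-module is annihilated by a nonzero ideal of $B$, and so belongs to $\mathcal C$.

We claim that $B$ is in $\mathcal C$. Fix $i>d$ and set $V:=\ext^i_A(B,A)$, a finitely generated right $A$-module. The image of $J$ in $B$ is a nonzero ideal of a prime noetherian ring, so some $a\in J$ is regular in $B$. Right multiplication by $a$ is an injective endomorphism of the left module $B$, with torsion cokernel. It induces a natural endomorphism $\rho$ of the functor $\ext^i_A(B,-)$. Since $B/Ba$ is in $\mathcal C$, one has $\rho(V)=V$.

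Let $P$ be a resolution of $B$ by finitely generated projective $A$-modules and $C$ the cokernel of $P^*_{i-1}\to P^*_i$. Then $V\subseteq C$ and $\ext^i_A(B,A/J^t)\subseteq C/CJ^t$, so the map
\[
V\lra\ext^i_A(B,A/J^t)
\]
has kernel $V\cap CJ^t$. By \ref{ch:AR}(2) we can fix $t$ such that this kernel is contained in $VJ$. An element of the target is represented by a map $f\colon B\to I^i$, where $I$ is the minimal injective resolution of $A/J^t$. By \ref{ch:AR}(1) one has $f(ba^s)=ba^sf(1)=0$ for all $b\in B$ once $s$ is large. Thus each element of the target is annihilated by a power of $\rho$. As $V$ is finitely generated and $\rho$ is right $A$-linear on $V$, it follows that
\[
V=\rho^s(V)\subseteq VJ\quad\text{for $s\gg0$.}
\]
Hence $V=0$ by Nakayama's lemma, and the claim holds.

Let $D$ be the simple artinian quotient ring of $B$. For some $r\ge1$ the $D$-module $D\otimes_BM^r$ is free. Clearing denominators in a basis gives an injective map $B^u\to M^r$ with torsion cokernel. So $M^r$, and with it $M$, is in $\mathcal C$. This is a contradiction.
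\end{proof}

The first equality below answers \cite[(2.10)]{CIM} for fully bounded rings. The second extends \cite[Theorem~3.2]{CIM} from Noether algebras to this class.

\begin{theorem}
\label{thm:fbn}
Each semilocal fully bounded noetherian ring $A$ satisfies
\[
\ginjdim_AJ=g(A)=\gpdim_AA_0\,.
\]
In particular $\ginjdim_AJ=\ginjdim_{\op A}J$, and this number is finite if and only if $A$ is Iwanaga-Gorenstein.
\end{theorem}

\begin{proof}
Let $E$ be the injective hull of the left module $A_0$.

For the first equality it suffices, by Proposition~\ref{prp:gorenstein}, to show that $g(A)$ is finite when $\ginjdim_AJ$ is. In that case $\injdim_AA$ is finite, by Theorem~\ref{thm:bounds}, and hence so is $m:=\ginjdim_AA_0$, by \ref{ch:facts}(1). As $A_0$ is semisimple, \ref{ch:facts}(2) gives
\[
\Hom_{A_0}(\tor^A_i(A_0,E),A_0)\cong\ext^i_A(E,A_0)=0\quad\text{for $i>m$.}
\]
For such $i$ one thus has $\tor_i^A(A_0,E)=0$, and so $\ext^i_{\op A}(A_0,A)=0$, by \ref{ch:duality}. Proposition~\ref{prp:bass}, applied to $\op A$, yields $\injdim_{\op A}A\le m$.

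For the second equality it suffices, by \ref{ch:facts}(4), to show that $g(A)\le d$ when $d:=\gpdim_AA_0$ is finite. From \ref{ch:facts}(5) and Proposition~\ref{prp:bass} one gets $\injdim_AA\le d$. By \ref{ch:AR} the module $E$ is the directed union of its submodules $L$ of finite length. Each $L$ embeds in a module of projective dimension at most $d$, by \ref{ch:facts}(1) and (5), and the inclusion $L\to E$ factors through that module because $E$ is injective. Since Tor commutes with direct limits, $\tor^A_{d+1}(-,E)=0$. Then $\injdim_{\op A}A\le d$, by \ref{ch:duality}.

The last assertion holds because $g(A)=g(\op A)$.
\end{proof}

\begin{chunk}
Theorem~\ref{thm:fbn} also determines when a semilocal fully bounded noetherian ring satisfies the equality $\ginjdim_AJ=\injdim_AA$ proposed in \cite[(2.9)]{CIM}: it fails precisely when $\injdim_AA$ is finite and $\injdim_{\op A}A$ is not. Finite dimensional algebras with this property have been announced by Enomoto; see the introduction of \cite{ChenHu}. None of our proofs depends on those examples.
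\end{chunk}

By Proposition~\ref{prp:gorenstein} and Theorem~\ref{thm:bounds}, the symmetry of $\ginjdim J$ for all semilocal noetherian rings is equivalent to a positive answer to the question below, which we leave open.

\begin{question}
\label{qu:open}
If $A$ is a semilocal noetherian ring and $\ginjdim_AJ$ is finite, must $\injdim_{\op A}A$ be finite?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABr}
M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94}, 1969.

\bibitem{Buchweitz}
R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem{CE}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton Univ. Press, 1956.

\bibitem{ChenHu}
H.~Chen and J.~Hu, \emph{Gorenstein symmetry for trivial extensions of finite-dimensional algebras}, arXiv:2612.22255.

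\bibitem{CIM}
X.-W.~Chen, S.~B.~Iyengar, and R.~Marczinzik, \emph{Homological dimensions of the Jacobson radical}, arXiv:2210.08691.

\bibitem{CFH}
L.~W.~Christensen, A.~Frankild, and H.~Holm, \emph{On Gorenstein projective, injective and flat dimensions---a functorial description with applications}, J. Algebra \textbf{302} (2006), 231--279.

\bibitem{EJ}
E.~E.~Enochs and O.~M.~G.~Jenda, \emph{Relative homological algebra}, de Gruyter Exp. Math. \textbf{30}, de Gruyter, 2000.

\bibitem{Fields}
K.~L.~Fields, \emph{On the global dimension of residue rings}, Pacific J. Math. \textbf{32} (1970), 345--349.

\bibitem{GGP}
D.~Ghosh, A.~Gupta, and T.~J.~Puthenpurakal, \emph{Characterizations of regular local rings via syzygy modules of the residue field}, J. Commut. Algebra \textbf{10} (2018), 327--337.

\bibitem{GW}
K.~R.~Goodearl and R.~B.~Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge Univ. Press, 2004.

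\bibitem{Holm}
H.~Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra \textbf{189} (2004), 167--193.

\bibitem{Holm2}
H.~Holm, \emph{Rings with finite Gorenstein injective dimension}, Proc. Amer. Math. Soc. \textbf{132} (2004), 1279--1283.

\bibitem{Jategaonkar69}
A.~V.~Jategaonkar, \emph{A counter-example in ring theory and homological algebra}, J. Algebra \textbf{12} (1969), 418--440.

\bibitem{Jategaonkar74}
A.~V.~Jategaonkar, \emph{Jacobson's conjecture and modules over fully bounded Noetherian rings}, J. Algebra \textbf{30} (1974), 103--121.

\bibitem{Jothilingam}
P.~Jothilingam, \emph{A note on grade}, Nagoya Math. J. \textbf{59} (1975), 149--152.

\bibitem{Marczinzik}
R.~Marczinzik, \emph{On the injective dimension of the Jacobson radical}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1481--1485.

\bibitem{MR}
J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. \textbf{30}, Amer. Math. Soc., 2001.

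\bibitem{Zaks}
A.~Zaks, \emph{Injective dimension of semi-primary rings}, J. Algebra \textbf{13} (1969), 73--86.

\bibitem{ZCGS}
M.~R.~Zargar, O.~Celikbas, M.~Gheibi, and A.~Sadeghi, \emph{Homological dimensions of rigid modules}, Kyoto J. Math. \textbf{58} (2018), 639--669; arXiv:1405.5188.

\end{thebibliography}

\end{document}
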